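# A short proof of the quantized Pinsker theorem, with a deterministic universal code

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu and Lafferty found the exact asymptotic minimax risk over a Sobolev ellipsoid when the estimate must fit in a limited amount of storage. We give a short, self-contained proof of their lower bound and of the optimality of their estimator, in all three regimes. The same argument shows that one deterministic code attains the bound for every smoothness and radius, however slowly the budget grows.

## 1. Results

We observe $Y_j=\theta_j+\varepsilon\xi_j$ for $j\ge1$, with independent standard normal $\xi_j$. As in [1], the parameter lies in
$$\Theta=\Big\{\theta:\sum_j j^{2m}\theta_j^2\le L\Big\},\qquad L=c^2/\pi^{2m},\qquad m,c>0.$$
The quantized minimax risk is
$$R(\varepsilon,B)=\inf_{\hat\theta}\sup_{\theta\in\Theta}\mathbb E\|\hat\theta-\theta\|^2,$$
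where $\hat\theta$ ranges over measurable functions of $Y$ that take at most $e^B$ values.

A *profile* is a nonincreasing function $s:(0,x_0)\to(0,\infty)$, with $0<x_0<\infty$ and $\int_0^{x_0}x^{2m}s\le L$. For $v\ge0$ and $0<d\le\infty$, put
$$F_{v,d}(s)=\int_0^{x_0}\frac{vs}{s+v}+x_0\,\eta_{v,d}(s),\qquad
\eta_{v,d}(s)=\exp\Big(\frac1{x_0}\int_0^{x_0}\log\frac{s^2}{s+v}-\frac{2d}{x_0}\Big).$$
The last integral exists in $[-\infty,\infty)$, since $s(x)\le(2m+1)Lx^{-2m-1}$. Define
$$\mathsf P=\big(L(2m+1)\big)^{\frac1{2m+1}}\Big(\frac m{m+1}\Big)^{\frac{2m}{2m+1}},\qquad
\mathsf V_d=\sup\Big\{F_{1,d}(s):\ s\text{ a profile},\ \frac{s^2}{s+1}\ge\eta_{1,d}(s)\Big\}.$$
These are Pinsker's constant and the constant $\mathsf P_{m,c}+\mathsf Q_{m,c,d}$ of [1].

Throughout, $\varepsilon\to0$ and $B\to\infty$ in one of three regimes.

| Regime | Limit of $B\varepsilon^{2/(2m+1)}$ | $n$ | $(v,d)$ | $\mathsf C$ |
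|---|---|---|---|---|
| (i) | $\infty$ | $\varepsilon^{-2/(2m+1)}$ | $(1,\infty)$ | $\mathsf P$ |
| (ii) | $d\in(0,\infty)$ | $\varepsilon^{-2/(2m+1)}$ | $(1,d)$ | $\mathsf V_d$ |
| (iii) | $0$ | $B$ | $(0,1)$ | $Lm^{2m}$ |

In every regime,
$$n\to\infty,\qquad \varepsilon^2n^{2m+1}\to v,\qquad B/n\to d.\tag{1}$$

**Theorem 1** (Zhu and Lafferty [1, Theorems 3.1 and 4.1]).

**(a)** In each regime, $\liminf n^{2m}R(\varepsilon,B)\ge\mathsf C$.

**(b)** Suppose also that $B/\log^3(1/\varepsilon)\to\infty$, which is automatic in (i) and (ii). Let $\check\theta$ be the random-codebook estimator of [1], recalled in Section 4, built from any bounds $0<m_0\le m$ and $c_0\ge c$. For each codebook it takes at most $\exp(B+O(\log^3(1/\varepsilon)))$ values, and
$$n^{2m}\sup_{\theta\in\Theta}\mathbb E\|\check\theta-\theta\|^2\to\mathsf C.$$
The expectation is over both the data and the codebook.

Our proof also gives the following strengthening.

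**Theorem 2.** There is a deterministic estimator $\hat\theta$, depending only on $(\varepsilon,B)$ and taking at most $e^B$ values, such that for all $m,c>0$ and in each regime,
$$n^{2m}\sup_{\theta\in\Theta}\mathbb E\|\hat\theta-\theta\|^2\to\mathsf C.$$
In particular, $n^{2m}R(\varepsilon,B)\to\mathsf C$.

**Conventions.** We measure storage in nats. The paper [1] speaks of bits, but computes its constants with natural logarithms; for $B$ binary digits, replace $B$ by $B\log2$. Our $\mathsf V_d$ is the value of problem $(\mathcal P_4)$ in [1]. Display (3.4) there states that problem with two misprints: "increasing" for "decreasing", and $c^2$ for $c^2/\pi^{2m}$.

### Previous work

The problem without a storage limit was solved by Pinsker [2]. The constant in (iii) is that of the Kolmogorov entropy of $\Theta$, found by Donoho [3]. Allard [4] refines both results. Quantized estimation over Euclidean balls is treated in [5] and [6].

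To my knowledge, the only previous proof of Theorem 1 is the original one. It uses fourteen lemmas, Pinsker's theorem, and oracle inequalities from [7]. It also refers to [3] for the passage from a discrete to a continuous variational problem.

### What is new

Two changes remove most of that machinery.

1. **The prior is supported on a band of frequencies $\alpha n<j\le\beta n$.** On such a band the loss is already of the order of the minimax risk, so Chebyshev's inequality suffices to keep the prior in $\Theta$. This works for every profile. We therefore need no information about an optimal prior, no Euler–Lagrange equation and no exponential inequality. One calculation covers all three regimes. Compare Lemmas 3.1–3.3 and A.1–A.3 of [1].

2. **The error is split at the projection of $\theta$ onto the line through the data.** In [1] it is split at the James–Stein estimator, and this projection appears only inside a cross term. With our choice the cross term vanishes, and the statistical error is controlled by the variance of a chi-square variable. We need no James–Stein risk bound, no inverse moments and no monotone oracles. Compare Lemmas A.6–A.9 and A.11 of [1].

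Sections 2–4 prove Theorem 1. Section 5 is needed only for Theorem 2. That theorem removes the shared random codebook, the budget overshoot, the bounds $m_0,c_0$ and the growth condition on $B$. It shows that universal codes exist, a question raised in [1, Remark 4.4]. We do not claim that a typical code from the random ensemble of [1] is universal.

Several ingredients are known. The Bayes decomposition and water-filling are as in [1], and (2) below is Shannon's lower bound [8]. The projection picture of shrinkage goes back to Stein; see [9]. Random spherical codes are analysed in [10], and Lemma 8 is a crude form of Rogers's covering theorem [11]. Unbiased rounding to the vertices of a polytope is taken from [12]. We prove everything we use beyond textbook facts.

## 2. The lower bound

**Proposition 3.** In each regime, $\liminf n^{2m}R(\varepsilon,B)\ge F_{v,d}(s)$ for every profile $s$.

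*Proof.* Fix $0<\alpha<\beta<x_0$ and let $J=\{j:\alpha n<j\le\beta n\}$. Take independent
$$\theta_j\sim\mathcal N(0,\sigma_j^2),\qquad \sigma_j^2=n^{-2m-1}s(j/n),\qquad j\in J,$$
and set $\theta_j=0$ for $j\notin J$. On $[\alpha,\beta]$ the function $s$ is monotone and bounded away from $0$ and $\infty$, so the Riemann sums below converge.

The variable $\sum j^{2m}\theta_j^2$ has variance $O(1/n)$, and its mean tends to $\int_\alpha^\beta x^{2m}s<L$. Hence $\mathbb P(\theta\notin\Theta)\to0$.

Let $\hat\theta$ take at most $e^B$ values. Its maximal risk is at least $\mathbb E[\|\hat\theta-\theta\|^2;\,\theta\in\Theta]$. Projecting $\hat\theta$ onto the compact convex set $\Theta\cap\mathbb R^J$ increases neither this quantity nor the number of values. So assume that $\hat\theta$ lies in that set. Then $\|\hat\theta\|^2\le L(\alpha n)^{-2m}$. Also $\mathbb E\|\theta\|^4\le3(\sum\sigma_j^2)^2=O(n^{-4m})$. By Cauchy–Schwarz, uniformly in $\hat\theta$,
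$$\mathbb E[\|\hat\theta-\theta\|^2;\,\theta\in\Theta]=\mathbb E\|\hat\theta-\theta\|^2-o(n^{-2m}).$$

The posterior mean $X=\mathbb E[\theta\mid Y]\in\mathbb R^J$ has independent centred normal coordinates with variances $\tau_j^2=\sigma_j^4/(\sigma_j^2+\varepsilon^2)$. By orthogonality,
$$\mathbb E\|\hat\theta-\theta\|^2=\sum_{j\in J}\frac{\varepsilon^2\sigma_j^2}{\sigma_j^2+\varepsilon^2}+|J|\,\delta,\qquad \delta=\frac{\mathbb E\|X-\hat\theta\|^2}{|J|}>0.$$
Let $p$ be the density of $X$, and let $g$ be the $\mathcal N(0,\delta I)$ density on $\mathbb R^J$. With $z$ running over the values of $\hat\theta$, Jensen's inequality gives
$$\frac12\sum_{j\in J}\log\frac{\tau_j^2}{\delta}
=\mathbb E\log\frac{g(X-\hat\theta)}{p(X)}
\le\log\sum_z\mathbb E\,\frac{g(X-z)}{p(X)}\le B.\tag{2}$$
Thus $\delta\ge\exp\big((\sum_j\log\tau_j^2-2B)/|J|\big)$. Multiplying by $n^{2m}$ and using (1), we obtain
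$$\liminf n^{2m}R\ge\int_\alpha^\beta\frac{vs}{s+v}+(\beta-\alpha)\exp\Big(\frac1{\beta-\alpha}\int_\alpha^\beta\log\frac{s^2}{s+v}-\frac{2d}{\beta-\alpha}\Big).$$
Let $\alpha\downarrow0$ and $\beta\uparrow x_0$. ∎

We bounded a prior average uniformly over all codes. The bound therefore also holds for a code drawn at random, independently of the data.

*Proof of Theorem 1(a).* In regime (ii), take the supremum over $s$.

In regime (i), define $x_*$ by
$$x_*^{2m+1}=\frac{L(m+1)(2m+1)}m,\qquad\text{so that}\qquad\mathsf P=\frac{m\,x_*}{m+1}.\tag{3}$$
Then $s(x)=(x_*/x)^m-1$ is a profile on $(0,x_*)$, and $F_{1,\infty}(s)=\int_0^{x_*}(1-(x/x_*)^m)\,dx=\mathsf P$.

In regime (iii), take $s(x)=Lm\,x^{-2m}$ and $x_0=1/m$. The mean of $\log x$ over $(0,x_0)$ is $\log x_0-1$, so $F_{0,1}(s)=Lm^{2m}$. ∎

## 3. A deterministic lemma

For $v>0$ and $s,b\ge0$, put
$$D_v(s,b)=\frac{vs}{s+v}+e^{-2b}\frac{s^2}{s+v}=s-(1-e^{-2b})\frac{s^2}{s+v}.$$
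This will be the risk per coordinate at signal power $s$, noise variance $v$ and rate $b$. It is convex in $b$, nondecreasing in $v$, and homogeneous of degree one in $(v,s)$. Define
$$W(v,d)=\sup_s\inf_b\int_0^\infty D_v(s(x),b(x))\,dx.$$
Here $s\ge0$ ranges over step functions with finitely many steps and $\int x^{2m}s\le L$, and $b\ge0$ ranges over functions with $\int b\le d$.

**Lemma 4.** In each regime, if $B'/B\to1$, then $\limsup n^{2m}W(\varepsilon^2,B')\le\mathsf C$.

*Proof in regimes (i) and (iii).* We use the identity
$$\frac{\varepsilon^2s}{s+\varepsilon^2}=\min_w\{(1-w)^2s+\varepsilon^2w^2\}.\tag{4}$$
Take $w(x)=(1-(x/y)^m)_+$ with $y=x_*\varepsilon^{-2/(2m+1)}$. Take $b(x)=m\log_+(B'/(mx))$, so that $\int b=B'$ and $e^{-2b}\le(mx/B')^{2m}$. Since $D_{\varepsilon^2}(s,b)\le(1-w)^2s+\varepsilon^2w^2+e^{-2b}s$, integration and (3) give
$$W(\varepsilon^2,B')\le\frac L{y^{2m}}+\frac{2m^2\varepsilon^2y}{(m+1)(2m+1)}+L\Big(\frac m{B'}\Big)^{2m}
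=\mathsf P\,\varepsilon^{\frac{4m}{2m+1}}+L\Big(\frac m{B'}\Big)^{2m}.$$
The second term on the right is $o(n^{-2m})$ in regime (i), and the first is $o(n^{-2m})$ in regime (iii).

*Proof in regime (ii).* Let $n'=B'/d$ and $v'=(n')^{2m+1}\varepsilon^2$, so that $n'/n\to1$ and $v'\to1$. Replace $s(x)$ by $(n')^{2m+1}s(n'x)$ and $b(x)$ by $b(n'x)$. Since $D_{v'}\le\max(1,v')D_1$, this gives
$$(n')^{2m}W(\varepsilon^2,B')=W(v',d)\le\max(1,v')\,W(1,d).$$
It remains to show that $W(1,d)\le\mathsf V_d$.

Let $s$ be a nonzero admissible step function. Sort its steps in decreasing order. This preserves the infimum over $b$ and does not increase $\int x^{2m}s$. Write $h(t)=t^2/(t+1)$. By continuity there is $t>0$ for which
$$b=\tfrac12\log_+\big(h(s)/h(t)\big)$$
has integral $d$. Up to an endpoint, $\{s>t\}$ is an interval $(0,x_1)$. On this interval $D_1(s,b)=s/(s+1)+h(t)$, and beyond it $D_1(s,b)=s$.

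Put $x_0=x_1+t^{-1}\int_{x_1}^\infty s$. Let $\tilde s=s$ on $(0,x_1)$ and $\tilde s=t$ on $[x_1,x_0)$. Passing from $s$ to $\tilde s$ only moves mass to the left, so $\tilde s$ is a profile. We have $\int_0^{x_0}\log(h(\tilde s)/h(t))=2d$, and hence $\eta_{1,d}(\tilde s)=h(t)\le h(\tilde s)$. Finally, $t/(t+1)+h(t)=t$, so
$$\int_0^\infty D_1(s,b)=\int_0^{x_0}\Big(\frac{\tilde s}{\tilde s+1}+h(t)\Big)=F_{1,d}(\tilde s)\le\mathsf V_d.\qquad∎$$

## 4. The upper bound

### 4.1 The estimator

We describe the estimator of [1] in terms of parameters $\Lambda$, $\gamma$ and $c_k$.

- **Blocks.** Let $N=\lfloor e^{2\Lambda}\rfloor$ and $r=\lceil\Lambda\rceil$. Cut $\{1,\dots,N\}$ into consecutive blocks $J_1,\dots,J_K$ of sizes $T_k=\lfloor r(1+1/\Lambda)^{k-1}\rfloor$, shortening the last block to fit. Write $Y_{(k)}$ and $\theta_{(k)}$ for restrictions to $J_k$.
- **Gains.** Clip $\|Y_{(k)}\|$ to $[\varepsilon\sqrt{T_k},\,\varepsilon\sqrt{T_k}+c_k]$. Round the result to the nearest point $S_k$ of $\varepsilon\sqrt{T_k}+\{0,\gamma,2\gamma,\dots\}$. Put $\hat a_k=S_k-T_k\varepsilon^2/S_k$.
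- **Rates.** Let $\hat b$ minimize $\sum_k\hat a_k^2e^{-2b_k}$ over the *feasible* vectors $b$, those with $b_k\ge0$ and $\sum T_kb_k\le B$. Break ties by a fixed rule, so that $\hat a$ determines $\hat b$.
- **Directions.** Approximate $u_k=Y_{(k)}/\|Y_{(k)}\|$ by a unit vector $U_k$ from a codebook. Put $Z_k=(1-e^{-2\hat b_k})^{1/2}U_k$.

The estimate is $\check\theta_{(k)}=\hat a_kZ_k$, with $\check\theta_j=0$ for $j>N$.

Zhu and Lafferty take
$$\Lambda=\log(1/\varepsilon),\qquad\gamma=\varepsilon^2,\qquad c_k=c_0(\pi\min J_k)^{-m_0}.\tag{5}$$
Their $U_k$ is the nearest point to $u_k$ among $M_k$ independent uniform points of the sphere, where $M_k$ is the least power of two with $M_k\ge e^{T_k\hat b_k}$. These points are read from a sufficiently large random array, which is independent of $Y$ and known to the decoder.

### 4.2 The risk

Write $\operatorname{rms}(X)=(\mathbb E\|X\|^2)^{1/2}$. Put
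$$a_k=\langle\theta_{(k)},u_k\rangle,\qquad s_k=\frac{\|\theta_{(k)}\|^2}{T_k},\qquad\bar a_k=\Big(\frac{T_ks_k^2}{s_k+\varepsilon^2}\Big)^{1/2}.$$
Thus $a_ku_k$ is the projection of $\theta_{(k)}$ onto the line through $Y_{(k)}$.

**Lemma 5.** If $\|\theta_{(k)}\|\le c_k$, then $\operatorname{rms}(a_k-\bar a_k)\le3\varepsilon$ and $\operatorname{rms}(\hat a_k-\bar a_k)\le4\varepsilon+\gamma$.

*Proof.* Drop the index $k$. Let $\rho=(\|\theta\|^2+T\varepsilon^2)^{1/2}$, so that $\bar a=\|\theta\|^2/\rho=\rho-T\varepsilon^2/\rho$.

The variable $\|Y\|^2$ has mean $\rho^2$ and variance $4\varepsilon^2\|\theta\|^2+2T\varepsilon^4\le4\varepsilon^2\rho^2$. Since $\big|\|Y\|-\rho\big|\le\big|\|Y\|^2-\rho^2\big|/\rho$, we get $\operatorname{rms}(\|Y\|-\rho)\le2\varepsilon$.

The first claim now follows from
$$\rho\,(a-\bar a)=a\,(\rho-\|Y\|)+\langle\theta,Y-\theta\rangle,\qquad|a|\le\|\theta\|\le\rho.$$
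For the second, $\rho$ lies in the clipping interval, so $|S-\rho|\le\big|\|Y\|-\rho\big|+\gamma/2$. The map $x\mapsto x-T\varepsilon^2/x$ is $2$-Lipschitz on $[\varepsilon\sqrt T,\infty)$, and it sends $S$ to $\hat a$ and $\rho$ to $\bar a$. ∎

**Proposition 6.** Suppose that the parameters satisfy
$$\Lambda^3=o(n),\qquad n=o(N),\qquad\gamma=O(n^{-m-1/2}),\qquad\sup_\Theta\|\theta_{(k)}\|\le c_k.\tag{6}$$
Suppose also that, for some nonrandom $\lambda\ge1$ tending to $1$ and all $k<K$,
$$\mathbb E[Z_k\mid Y]\in\mathbb Ru_k,\qquad\mathbb E\big[\|Z_k-u_k\|^2\mid Y\big]\le\lambda e^{-2\hat b_k}.\tag{7}$$
Then in each regime, $\limsup n^{2m}\sup_\Theta\mathbb E\|\check\theta-\theta\|^2\le\mathsf C$.

*Proof.* All estimates are uniform over $\theta\in\Theta$. By (1), $\varepsilon=O(n^{-m-1/2})$ and $n=O(B)$. By (6), $\Lambda\to\infty$.

The geometric growth of the blocks gives $K=O(\Lambda^2)$. For large $\Lambda$ we have $(1+1/\Lambda)^r\le3$. So the first $r$ blocks contain $H=O(\Lambda^2)$ indices, and each later block is at most six times as long as each of the $r$ blocks just before it. Hence
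$$\max J_k\le(1+6/\Lambda)\min J_k\qquad(k>r).\tag{8}$$

*Step 1: Pythagoras.* Define $\theta^\circ$ like $\check\theta$, with $a_k$ in place of $\hat a_k$. Since $\|Z_k\|\le1$, we have $\|\check\theta-\theta^\circ\|\le\|\hat a-a\|$. The vector $\theta_{(k)}-a_ku_k$ is orthogonal to $u_k$, so (7) gives, for $k<K$,
$$\mathbb E\big[\|\theta_{(k)}-a_kZ_k\|^2\mid Y\big]\le\|\theta_{(k)}-a_ku_k\|^2+\lambda a_k^2e^{-2\hat b_k}.$$
The last block and the indices beyond $N$ contribute at most $4\sum_{j\ge N/2}\theta_j^2=O(N^{-2m})$ to $\|\theta^\circ-\theta\|^2$. Write
$$\Delta^2=\sum_k\|\theta_{(k)}-a_ku_k\|^2,\qquad|x|_b^2=\sum_kx_k^2e^{-2b_k}.$$
Then
$$\mathbb E\|\theta^\circ-\theta\|^2\le\lambda\,\mathbb E\big(\Delta^2+|a|_{\hat b}^2\big)+o(n^{-2m}).\tag{9}$$

*Step 2: comparison with fixed rates.* Let $b$ be feasible and nonrandom. The projection $a_ku_k$ is at least as close to $\theta_{(k)}$ as any multiple $wY_{(k)}$. By (4), it follows that $\mathbb E\Delta^2\le\sum T_k\varepsilon^2s_k/(s_k+\varepsilon^2)$. Therefore
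$$\mathbb E\Delta^2+|\bar a|_b^2\le\sum_kT_kD_{\varepsilon^2}(s_k,b_k).$$
The norms $|\cdot|_b$ and $|\cdot|_{\hat b}$ are at most the Euclidean norm, and $|\hat a|_{\hat b}\le|\hat a|_b$ by the choice of $\hat b$. Hence
$$|a|_{\hat b}\le|\bar a|_b+\|a-\hat a\|+\|\hat a-\bar a\|.$$
By Lemma 5 and (6), both $a-\hat a$ and $\hat a-\bar a$ have rms $O(\sqrt K(\varepsilon+\gamma))=o(n^{-m})$. Now (9) and the triangle inequality for rms give
$$\operatorname{rms}(\check\theta-\theta)\le\Big(\lambda\sum_kT_kD_{\varepsilon^2}(s_k,b_k)\Big)^{1/2}+o(n^{-m}).\tag{10}$$

*Step 3: choice of rates.* For $k\le r$ take $b_k=2m\Lambda$. These blocks contribute at most $H\varepsilon^2+LN^{-2m}=o(n^{-2m})$ to the sum in (10). The remaining budget $B'=B-2m\Lambda H$ satisfies $B'/B\to1$.

For $k>r$, let $s(x)=s_k$ on $I_k=\bigcup_{j\in J_k}(j-1,j]$, and let $s=0$ elsewhere. By (8), $\int x^{2m}s\le\mu L$, where $\mu=(1+6/\Lambda)^{2m}\to1$. Given a function $b\ge0$ with $\int b\le B'$, let $b_k$ be its mean on $I_k$. The resulting vector is feasible. Jensen's inequality, homogeneity and monotonicity in the noise variance give
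$$\sum_{k>r}T_kD_{\varepsilon^2}(s_k,b_k)\le\int D_{\varepsilon^2}(s,b)\le\mu\int D_{\varepsilon^2}(s/\mu,b).$$
The infimum of the right side over $b$ is at most $\mu W(\varepsilon^2,B')$. Insert this in (10) and apply Lemma 4. ∎

### 4.3 Random codebooks

It remains to verify (7). Let $T\ge2$, and let $\omega_T$ be the volume of the unit ball of $\mathbb R^T$. A spherical cap of angular radius $\phi\le\pi/2$ projects onto a $(T-1)$-dimensional ball of radius $\sin\phi$. The whole sphere has area $T\omega_T\le2T\omega_{T-1}$. So the normalized area of the cap satisfies
$$\operatorname{cap}(\phi)\ge\frac{\sin^{T-1}\phi}{2T}.\tag{11}$$

**Lemma 7.** Let $T\ge3$ and $b\ge0$, and let $u\in\mathbb R^T$ be a unit vector. Let $U$ be the nearest point to $u$ among $M\ge e^{Tb}$ independent uniform unit vectors, and put $Z=(1-e^{-2b})^{1/2}U$. Then $\mathbb EZ\in\mathbb Ru$ and $\mathbb E\|Z-u\|^2\le\lambda_Te^{-2b}$, where $\lambda_T$ depends only on $T$ and tends to $1$ as $T\to\infty$.

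*Proof.* The first claim holds by symmetry about $u$. Put $q=e^{-2b}$, $\kappa=\sqrt{1-q}$, $\chi=\langle U,u\rangle$ and $G=1-\chi_+^2$. Then
$$\|Z-u\|^2=q+2\kappa(\kappa-\chi)\le q+2(\kappa^2-\chi_+^2)_++2\chi_-=q+2(G-q)_++2\chi_-.$$

Let $t\ge1$. The event $G>tq$ requires that $tq<1$ and that all $M$ points miss the cap about $u$ with $\sin^2\phi=tq$. By (11) and $Mq^{T/2}\ge1$, its probability is at most $\exp(-t^{T/2}/(2T))\le\min(1,2Tt^{-T/2})$.

Next, $\chi_-$ is at most the absolute inner product of $u$ with the first point. It vanishes unless the other $M-1$ points all lie in the hemisphere opposite to $u$. Since $2^{M-1}\ge M\ge1/q$, we get $\mathbb E\chi_-\le T^{-1/2}2^{1-M}\le T^{-1/2}q$.

So we may take
$$\lambda_T=1+2\int_1^\infty\min(1,2Tt^{-T/2})\,dt+2T^{-1/2}.$$
The integral equals $(2T)^{2/T}\,T/(T-2)-1$, which tends to $0$. ∎

*Proof of Theorem 1(b).* The parameters (5) satisfy (6). Indeed, $\Lambda^3=o(n)$ is automatic in regimes (i) and (ii), and is assumed in (iii). The conditions on $N$ and $\gamma$ follow from (1), and $\|\theta_{(k)}\|\le c(\pi\min J_k)^{-m}\le c_k$.

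Since $T_k\ge\Lambda$ for $k<K$, Lemma 7 applied conditionally on $Y$ gives (7). Proposition 6 then gives the upper bound.

For a fixed array, the number of possible outputs is at most
$$\prod_k(c_k/\gamma+2)\cdot2^Ke^B=e^{B+O(\Lambda^3)}=e^{B(1+o(1))}.$$
So Section 2, applied to random codes with this budget, gives the matching lower bound. ∎

## 5. A deterministic universal code

We now obtain (7) from a fixed codebook.

**Lemma 8.** For $T\ge1$ and $b\ge0$, there is a set $\mathcal C(T,b)$ of at most $7T^2(b+T)e^{Tb}$ unit vectors in $\mathbb R^T$ whose convex hull contains the centred ball of radius $\kappa=(1-e^{-2b})^{1/2}$.

*Proof.* For $T=1$ take $\{\pm1\}$. Otherwise let $\phi=\arcsin e^{-b}$. By (11) and concavity of the sine,
$$\operatorname{cap}(t\phi)\ge t^{T-1}e^{-Tb}/(2T)\qquad(0<t\le1).$$
Take a maximal set of unit vectors at mutual angles at least $\phi/T$, and call it the net. The open caps of radius $\phi/(2T)$ about its points are disjoint, so it has at most $(2T)^Te^{Tb}$ points.

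Draw $\lceil6T^2(b+T)e^{Tb}\rceil$ independent uniform unit vectors. A cap of radius $(1-1/T)\phi$ has measure at least $e^{-Tb}/(6T)$. The probability that some such cap about a net point contains no drawn vector is therefore at most
$$(2T)^Te^{Tb}e^{-T(b+T)}<1.$$
Fix an outcome in which every one of these caps is hit, and let $\mathcal C$ be the set of drawn vectors.

Every unit vector $u$ is within angle $\phi$ of $\mathcal C$, so $\max_{z\in\mathcal C}\langle z,u\rangle\ge\cos\phi=\kappa$. Hence no hyperplane strictly separates a point of norm at most $\kappa$ from the convex hull of $\mathcal C$. ∎

*Proof of Theorem 2.* Use the scheme of Section 4.1 with budget $B-\sqrt B$ and
$$\Lambda=\log\min(B,1/\varepsilon),\qquad\gamma=e^{-\Lambda^2},\qquad c_k=\Lambda.$$
For all fixed $m,c>0$, these parameters eventually satisfy (6). Indeed, $\Lambda=O(\log n)$, and $N=\lfloor\min(B^2,\varepsilon^{-2})\rfloor$ satisfies $n=o(N)$ by (1). Also $\gamma\le N^{-\Lambda/2}$, and eventually $c_k\ge\sqrt L$.

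*Directions.* Let $\kappa_k=(1-e^{-2\hat b_k})^{1/2}$. By Lemma 8, $\kappa_ku_k$ is a convex combination of the points of $\mathcal C(T_k,\hat b_k)$. A fixed triangulation of the convex hull makes the weights measurable in $u_k$. Draw $U_k$ with these weights. Then $\|Z_k\|=\kappa_k$, and
$$\mathbb E[Z_k\mid Y]=\kappa_k^2u_k,\qquad\mathbb E\big[\|Z_k-u_k\|^2\mid Y\big]=1-\kappa_k^2=e^{-2\hat b_k}.$$
Thus (7) holds with $\lambda=1$. Since $(B-\sqrt B)/B\to1$, Proposition 6 bounds the maximal risk by $(\mathsf C+o(1))n^{-2m}$.

*Storage.* There are at most $(\Lambda/\gamma+2)^K=e^{O(\Lambda^4)}$ gain vectors, and each determines $\hat b$. Since $T_k\le B^2$ and $\hat b_k\le B$, we have $\log|\mathcal C(T_k,\hat b_k)|\le T_k\hat b_k+O(\log B)$. So all outputs lie in a fixed set of size at most
$$\exp\big(B-\sqrt B+O(\log^4B)\big).$$
This is at most $e^B$ once $\Lambda$ exceeds an absolute constant. For smaller $\Lambda$, output $0$.

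*Removing the encoder's randomness.* The scheme uses only $Y_1,\dots,Y_N$ and random draws, which can all be generated from one independent standard normal seed. Replace this seed by $Y_p/\varepsilon$, where $p=\lceil e^{1/\varepsilon}\rceil>N$. The estimator is now a deterministic function of $Y$.

The new seed is independent of $Y_1,\dots,Y_N$. Its total variation distance from $\mathcal N(0,1)$ is at most $|\theta_p|/\varepsilon\le\sqrt L\,e^{-m/\varepsilon}/\varepsilon$. Since $0\le\hat a_k\le2\Lambda+\gamma$, the loss is always $O(\Lambda^4)$. The risk therefore changes by $o(\varepsilon^2)=o(n^{-2m})$, uniformly on $\Theta$.

Theorem 1(a) gives the matching lower bound. ∎

**Consequences.** Every sequence with $\varepsilon\to0$ and $B\to\infty$ has a subsequence in one of the three regimes. So along every such sequence, the maximal risk of $\hat\theta$ is $(1+o(1))R(\varepsilon,B)$. The same holds for the estimator of [1] when $B/\log^3(1/\varepsilon)\to\infty$, which is the adaptivity statement [1, Corollary 4.1].

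Finally, apply Proposition 3 in regime (ii) to $s(x)=(x_*/x)^m-1$. Here $\eta_{1,d}(s)>0$, so Theorem 2 gives $\mathsf V_d\ge F_{1,d}(s)>\mathsf P$. Thus the quantization penalty $\mathsf Q_{m,c,d}$ is strictly positive.
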